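\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\mgl}{\mathscr{M}^{\GL}_n(\bfd)}
\newcommand{\tZ}{\widetilde{Z}}

\begin{document}

\title[The Chow ring of moduli of complete intersections]{The Chow ring of moduli of smooth complete intersections: a short proof}
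\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, valid over any field, of Di Lorenzo's presentation of the rational Chow ring of the stack of smooth complete intersections. It rests on two exact sequences of vector bundles, one for the minimal generators of the universal ideal and one for first-order jets along a linear subspace. We also prove the integral presentation in degree one in all the cases in which it is true.
\end{abstract}
\maketitle

\section*{Introduction}

Fix integers $0<r<n$ and degrees $\bfd=(d_1,\dots,d_r)$ with $2\le d_1\le\dots\le d_r$. The smooth complete intersections of type $\bfd$ in $\PP^n$ form a smooth open subscheme $\Hilb$ of the Hilbert scheme \cite[\S2.2.3]{Ben12a}. This paper concerns the stack $\mgl=[\Hilb/\GL_{n+1}]$.

Fulghesu and Vistoli studied the Chow rings of stacks of smooth hypersurfaces in \cite{FV18}. Picard groups were computed for intersections of two quadrics in \cite{AI19}, and for equal degrees in \cite{DL21}. Di Lorenzo then found a presentation of the rational Chow ring of $\mgl$ for all $n$ and $\bfd$, and applied it to moduli of curves and of K3 surfaces \cite{DL22}. Our purpose is to prove his theorem more simply.

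\subsection*{Main result}
Let $W=k^{n+1}$ be the standard representation of $\GL_{n+1}$, with Chern classes $c_1,\dots,c_{n+1}$. Take variables $\gamma_1,\dots,\gamma_r$ of degree one, let $\mathfrak S_\bfd$ be the group of permutations of the indices that preserve $\bfd$, and put
\[ A=\QQ[c_1,\dots,c_{n+1},\gamma_1,\dots,\gamma_r]^{\mathfrak S_\bfd}. \]
Put $s=n-r+2$. Let $\Fl$ be the variety of flags $L\subset F\subset W$ with $\dim L=1$ and $\dim F=s$, and let $\pi_*$ be the equivariant pushforward from $\Fl$ to a point. Write $\beta_1=c_1(L^\vee)$ and $b_j=c_j(F/L)$, and let $\beta_2,\dots,\beta_s$ be the Chern roots of $(F/L)^\vee$. With $\sigma_j$ the elementary symmetric polynomials, put
\[ C_s(a_1,\dots,a_r)=\prod_{i=1}^r\sigma_{s-a_i}\bigl((d_i-1)\beta_1+\beta_1,\dots,(d_i-1)\beta_1+\beta_s\bigr). \]

\begin{maintheorem}[Di Lorenzo]
Over any field $k$, the rational Chow ring of $\mgl$ is $A/R$, where $R$ is generated by the classes
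\[ R_P=\sum_{0\le a_1,\dots,a_r\le s}\gamma_1^{a_1}\cdots\gamma_r^{a_r}\,\pi_*\bigl(C_s(a_1,\dots,a_r)\,P\bigr). \]
Here $P$ runs over the monomials in $\beta_1,b_1,\dots,b_{s-1}$ of total degree at most $rs-1$ in which the exponent of $\beta_1$ is less than $s$.

If $\operatorname{char}k\ne2$ or $n-r$ is odd, the degree one part of this presentation is valid over $\ZZ$.
\end{maintheorem}

The hypothesis for the integral statement is printed in \cite[\S3]{DL22} with $n$ in place of $n-r$. In that form the statement is false, and the hypothesis above is the exact one (Remark~\ref{rmk:two}).

\subsection*{Comparison with the original proof}
From \cite{FV18,DL22} we keep the plan of removing the discriminant from the space of equations, and from \cite{DL22} the incidence variety over $\Fl$. The two long steps of \cite{DL22} are each replaced by one exact sequence.

\begin{enumerate}
\item To pass from $\Hilb$ to the space of equations, \cite[\S\S1.2--1.5 and Appendix A]{DL22} builds a tower of Grassmannian bundles, identifies $\Hilb$ with an open subset of it, and compares the tower with a product of Grassmannians through a chain of affine bundles. We use none of these spaces. We observe instead that \emph{a system of equations is a basis of the space of minimal generators of the ideal, together with a lifting of that space to the ideal}. This treats all the degrees at once.

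\item To find the class of the incidence variety, \cite[\S\S2.1--2.2]{DL22} lifts it to a space of matrices, adds the action of a parabolic group, restricts to a maximal torus and computes the weights of Jacobian equations. We define it as the kernel of a map onto a bundle of jets, and its class is then given by Whitney's formula. This also covers the characteristics dividing some $d_i$, where the Jacobian equations do not force the forms themselves to vanish.
\end{enumerate}

Jet bundles are a standard tool for discriminants \cite[Chapter 7]{EH16}. The closest use of them that we know is the case of plane curves in \cite[\S3]{CUY24}.

The integral statement requires the incidence variety to be birational to the discriminant, for which \cite{DL22} refers to \cite{Ben12b}. We prove this directly, by the classical tangent space argument of projective duality (compare \cite{Kat73}).

\subsection*{Outline of the paper}
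Section~\ref{sec:moduli} carries out step (1). Section~\ref{sec:chow} carries out step (2) and obtains the rational presentation. Section~\ref{sec:pic} deals with integral coefficients. Appendix~\ref{sec:bound} is needed only for the bound on the exponent of $\beta_1$ when $r>s$, a case that the argument of \cite{DL22} does not cover (Remark~\ref{rmk:bound}).

\subsection*{Notation and conventions}
The space $\PP^n$ parametrizes lines in $W$, and $S_d=\operatorname{Sym}^dW^\vee$. Let $r_d$ be the number of indices $i$ with $d_i=d$, and let $\Gamma_d$ be the standard representation of $\GL_{r_d}$. We put
\[ \GL_\bfd=\prod_d\GL_{r_d},\qquad G=\GL_{n+1}\times\GL_\bfd. \]
The $\gamma_i$ with $d_i=d$ are the Chern roots of $\Gamma_d$, so that $A=\CH^*_G(\operatorname{Spec}k)$.

Chow groups are rational unless they carry a subscript $\ZZ$. We use the basic properties of equivariant Chow groups \cite{EG98}: excision, descent along torsors, invariance under affine bundles, and the description of the Chow ring of a Grassmannian bundle. With rational coefficients, we also use that pushforward along a proper surjective map is surjective.

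\section{Complete intersections and their equations}\label{sec:moduli}

In this Section we express the Chow ring of $\mgl$ in terms of the $G$-representation
\[ V=\bigoplus_d\Gamma_d\otimes S_d=S_{d_1}\oplus\dots\oplus S_{d_r}. \]
The \emph{discriminant} $Z\subset V$ is the reduced closed subscheme of the tuples $f=(f_1,\dots,f_r)$ having a common zero $x\in\PP^n$ at which $df_x$ has rank less than $r$. By the Jacobian criterion, the zero schemes of the other tuples form a smooth family, which defines a morphism $V\smallsetminus Z\to\Hilb$.

\subsection{Minimal generators}
Let $X\subset\PP^n$ be a complete intersection over a field, with equations $f_1,\dots,f_r$. Since $r<n$, the Koszul resolution shows that $H^1(\cI_X(d))=0$ for all $d$, and that the $f_i$ are minimal generators of the ideal $\bigoplus_dH^0(\cI_X(d))$.

By cohomology and base change, the spaces $H^0(\cI_X(d))$ are therefore the fibers of a vector bundle $I_d$ on $\Hilb$, whose formation commutes with base change. Define $N_d$ by the exact sequence
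\begin{equation}\label{eq:gens}
0\longrightarrow S_1\cdot I_{d-1}\longrightarrow I_d\longrightarrow N_d\longrightarrow0.
\end{equation}
The fiber of $N_d$ at $X$ is the space of minimal generators of degree $d$, which has dimension $r_d$. As $\Hilb$ is reduced, $N_d$ is locally free. So \eqref{eq:gens} is a sequence of $\GL_{n+1}$-equivariant vector bundles.

\subsection{Bases and splittings}
Let $Y\to\Hilb$ be the scheme of splittings of the sequences \eqref{eq:gens}. It is an affine bundle, being a torsor under $\bigoplus_d\Hom(N_d,S_1\cdot I_{d-1})$.

\begin{proposition}\label{prop:equations}
The scheme $V\smallsetminus Z$ is a $\GL_{n+1}$-equivariant $\GL_\bfd$-torsor over $Y$. Consequently
\[ \CH^*(\mgl)_\ZZ\simeq\CH^*_{\GL_{n+1}}(Y)_\ZZ\simeq\CH^*_G(V\smallsetminus Z)_\ZZ. \]
\end{proposition}

\begin{proof}
Let $T\to\Hilb$ correspond to a family $X\subset\PP^n_T$. A lifting of this map to $V\smallsetminus Z$ is a tuple $f$ of forms over $T$ whose zero scheme is $X$. A tuple has this property if and only if each $f_i$ is a section of $I_{d_i}$ and the images of the $f_i$ form bases of the bundles $N_d$. Indeed, if $f$ cuts out $X$, these images are bases in every fiber. Conversely, if they are bases, then \eqref{eq:gens} and induction on $d$ show that the $f_i$ generate $\bigoplus_dI_d$.

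A lifting is thus a collection of maps $\varphi_d\colon\Gamma_d^\vee\otimes\cO_T\to I_d$ whose composites $\overline\varphi_d\colon\Gamma_d^\vee\otimes\cO_T\to N_d$ are isomorphisms. Giving $\varphi_d$ is the same as giving the isomorphism $\overline\varphi_d$ and the splitting $\varphi_d\circ\overline\varphi_d^{\,-1}$. So $V\smallsetminus Z$ is the product of the frame bundles of the $N_d$ over $Y$, compatibly with the action of $G$.
\end{proof}

\section{The rational Chow ring}\label{sec:chow}

In this Section we describe $Z$ as the image of a vector bundle over $\Fl$, and we read off the relations by excision.

\subsection{Jets along a flag}
A point of $\Fl$ is the same as a point $x=\PP(L)$ of $\PP^n$ together with a subspace $K=T_x\PP(F)$ of $T_x\PP^n$ of dimension $s-1=n-r+1$. In particular,
\[ \dim\Fl=n+(s-1)(r-1)=rs-1. \]
Let $J_d$ be the vector bundle on $\Fl$ whose fiber is the space of sections of $\cO(d)$ on the first-order neighbourhood of $x$ in $\PP(F)$. Since $K=L^\vee\otimes F/L$, taking the value at $x$ gives an exact sequence
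\begin{equation}\label{eq:jets}
0\longrightarrow(F/L)^\vee\otimes(L^\vee)^{\otimes(d-1)}\longrightarrow J_d\longrightarrow(L^\vee)^{\otimes d}\longrightarrow0.
\end{equation}
The Chern roots of $J_d$ are therefore $(d-1)\beta_1+\beta_j$ for $1\le j\le s$. So the bundle $J=\bigoplus_d\Gamma_d\otimes J_d$ has rank $rs$ and top Chern class
\[ \Theta=\prod_{i=1}^r\prod_{j=1}^s\bigl(\gamma_i+(d_i-1)\beta_1+\beta_j\bigr). \]
Expanding in powers of the $\gamma_i$ shows that $R_P=\pi_*(\Theta P)$, a class of degree $\deg P+1$.

Restriction of forms gives an equivariant map $V\otimes\cO_\Fl\to J$. It is surjective, because in an affine chart every first-order jet comes from a polynomial of degree at most one. Its kernel is a vector bundle over $\Fl$, with total space
\[ \tZ=\{(f,x,K)\ :\ f(x)=0,\ df_x|_K=0\}\subset V\times\Fl. \]
Let $\rho\colon\tZ\to V$ and $\tau\colon\tZ\to\Fl$ be the projections.

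\begin{lemma}\label{lm:push}
The map $\rho$ is proper with image $Z$. For $\alpha\in\CH^*_G(\Fl)_\ZZ$ we have $\rho_*\tau^*\alpha=\pi_*(\Theta\alpha)$ in $\CH^*_G(V)_\ZZ=\CH^*_G(\operatorname{Spec}k)_\ZZ$.
\end{lemma}

\begin{proof}
The variety $\Fl$ is projective, and $df_x$ has rank less than $r$ exactly when it vanishes on a subspace of dimension $n-r+1$. This gives the first claim. The class of a subbundle is the top Chern class of the quotient bundle, so $[\tZ]=\Theta$ on $V\times\Fl$. The second claim follows from the projection formula.
\end{proof}

\subsection{Relations}
We can now prove the first half of the Theorem.

\begin{theorem}\label{thm:chow}
We have $\CH^*(\mgl)\simeq A/R$, where $R$ is generated by the classes $R_P$, for $P$ a monomial in $\beta_1,b_1,\dots,b_{s-1}$ of total degree at most $rs-1$ and of degree less than $s$ in $\beta_1$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:equations} and excision, the ring is $A/R$, where $R$ is the image of the equivariant Chow groups of $Z$. Pushforward along $\tZ\to Z$ is surjective and $\tau^*$ is an isomorphism. Hence Lemma~\ref{lm:push} gives
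\[ R=\pi_*\bigl(\Theta\cdot\CH^*_G(\Fl)\bigr). \]
As $\Fl$ is a Grassmannian bundle over $\PP^n$, the $A$-algebra $\CH^*_G(\Fl)$ is generated by $\beta_1$ and the $b_j$. So the $R_P$, for all monomials $P$, generate $R$.

It remains to discard the superfluous monomials. The bundle $L\oplus W/F$ has rank $r$ and total Chern class $c(W)/c(F/L)$, and $-\beta_1$ is one of its Chern roots. So $\beta_1$ satisfies a monic equation of degree $r$ over $A[b_1,\dots,b_{s-1}]$, and exponents less than $r$ suffice. This gives the bound on the exponent when $r\le s$; for $r>s$ it is Proposition~\ref{prop:bound}.

Finally, $\CH^*_G(\Fl)$ is generated as an $A$-module in degrees at most $\dim\Fl=rs-1$. So $R$ is generated in degrees at most $rs$, and the $R_P$ with $\deg P\ge rs$ can be dropped from any generating set.
\end{proof}

\begin{remark}\label{rmk:bound}
In \cite[\S2.2]{DL22} the bound on the exponent is deduced from the relations in $\CH^*_G(\Fl)$. This works for all $r$ if the $b_j$ are replaced by the Chern classes of $F$, as they are in the examples computed there, because $-\beta_1$ is a Chern root of $F$. That version of the Theorem does not need the Appendix. With the $b_j$ and $r>s$, however, the listed monomials do not span $\CH^*_G(\Fl)$ over $A$. Indeed, killing the $b_j$ and the elements of positive degree in $A$ leaves $\QQ[\beta_1]/(\beta_1^r)$.
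\end{remark}

\section{Integral Picard groups}\label{sec:pic}

For integral coefficients in degree one, we need only the degree of $\tZ\to Z$. We find it by differentiating the equations of $\tZ$.

\begin{lemma}\label{lm:birational}
If $\operatorname{char}k\ne2$ or $n-r$ is odd, then $Z$ is an irreducible hypersurface and $\tZ\to Z$ is birational.
\end{lemma}

\begin{proof}
The variety $\tZ$ is smooth and geometrically irreducible of dimension $\dim V-1$, and we may assume that $k$ is algebraically closed. In an affine chart of $\PP^n$, a tangent vector to $\tZ$ at $(f,x,K)$ is a triple $(g,\dot x,\dot K)$ in $V\oplus k^n\oplus\Hom(K,k^n/K)$ such that
\begin{align}
g(x)+df_x(\dot x)&=0,\label{eq:t1}\\
dg_x(w)+d^2f_x(\dot x,w)+df_x(\dot Kw)&=0\qquad\text{for all }w\in K.\label{eq:t2}
\end{align}
The differential $d\rho$ sends this triple to $g$. Let $U\subset\tZ$ be the open set where $d\rho$ is injective and $df_x$ has rank $r-1$.

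We first show that $U$ is not empty. Write the affine coordinates as $u_1,\dots,u_{r-1}$ and $v_1,\dots,v_{n-r+1}$. By hypothesis there is a quadratic form $q(v)$ with nondegenerate Hessian: take $\sum v_i^2$ in characteristic $\neq 2$, and $v_1v_2+v_3v_4+\cdots$ otherwise. Consider the point
\[ f=(u_1,\dots,u_{r-1},q(v)),\qquad x=0,\qquad K=\{u=0\}=\ker df_x. \]
If $g=0$, then \eqref{eq:t1} gives $\dot x\in K$. The last component of \eqref{eq:t2} then gives $\dot x=0$, and the other components give $\dot K=0$. So this point lies in $U$. It follows that $Z=\rho(\tZ)$ is an irreducible hypersurface.

Since $\dim(\tZ\smallsetminus U)<\dim Z$, we can now choose a smooth point $f$ of $Z$ whose whole fiber lies in $U$. For any $(f,x,K)$ in this fiber, the image of $d\rho$ is $T_fZ$. Therefore
\[ T_fZ=\{g\in V\ :\ g(x)\in\operatorname{im}df_x\}, \]
because \eqref{eq:t1} gives one inclusion and both sides are hyperplanes. This hyperplane contains all the tuples that vanish at $x$. It does not contain all those that vanish at another point, since these take arbitrary values at $x$. So $f$ determines $x$, and hence also $K=\ker df_x$. The fiber over $f$ is thus a single reduced point, and the proper map $\rho$ is a closed immersion over a neighbourhood of $f$.
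\end{proof}

\begin{theorem}\label{thm:pic}
If $\operatorname{char}k\ne2$ or $n-r$ is odd, then $\operatorname{Pic}(\mgl)=\CH^1(\mgl)_\ZZ$ is generated by $c_1$ and the classes $c_1(\Gamma_d)=\sum_{d_i=d}\gamma_i$ with $r_d>0$, subject to the single relation $R_1=0$.
\end{theorem}

\begin{proof}
The listed classes are a basis of $\CH^1_G(V)_\ZZ$. As $Z$ is an irreducible hypersurface, Proposition~\ref{prop:equations} and excision show that the only relation is $[Z]=0$. Lemmas~\ref{lm:birational} and~\ref{lm:push} give $[Z]=\rho_*[\tZ]=\pi_*\Theta=R_1$.
\end{proof}

\begin{remark}\label{rmk:two}
Take $n=3$ and $\bfd=(2)$ in characteristic $2$. Then $R_1=4\gamma_1-2c_1$. But a quadric surface is singular exactly when the Pfaffian of its alternating polar form vanishes, so $[Z]=2\gamma_1-c_1$. The integral presentation therefore fails, although $n$ is odd.

It fails whenever $\operatorname{char}k=2$ and $n-r$ is even. In that case the discriminant polynomial over $\ZZ$ reduces modulo $2$ to the square of an irreducible polynomial \cite[Th\'eor\`eme 1.7]{Ben12b}, so the correct relation is $\frac12R_1$. In \cite{Ben12b} the letter $n$ denotes the dimension of the complete intersection.
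\end{remark}

\appendix
\section{The exponent of $\beta_1$ in large codimension}\label{sec:bound}

Put $m=s-1\ge2$, $h=\beta_1$ and $e_i=d_i-1\ge1$. Let $B=\CH^*_G(\PP^n)$, and let $A_+\subset A$ be the ideal of elements of positive degree. By Nakayama's lemma, homogeneous classes generate $B$ over $A$ as soon as they span $B/A_+B=\QQ[h]/(h^{n+1})$.

The projection $p\colon\Fl\to\PP^n$ is the Grassmannian bundle of $m$-planes in $W/L$. We use the Gysin formula of \cite[Proposition 1]{JLP81}: for a partition $\lambda$ with at most $m$ parts, the Schur polynomial $s_\lambda=s_\lambda(\beta_2,\dots,\beta_s)$ satisfies
\[ p_*s_\lambda=\det\bigl(c_{\lambda_i-(n-m)-i+j}(-W/L)\bigr)_{1\le i,j\le m}. \]
Write $\Theta=Q(h)\,\Theta'$, where $Q(z)=\prod_i(z+\gamma_i+e_ih)$ and $\Theta'=Q(\beta_2)\cdots Q(\beta_s)$. In the expression of $s_\lambda$ as a quotient of alternants, multiplication by $\Theta'$ replaces each power $z^{\lambda_i+m-i}$ in the numerator with $z^{\lambda_i+m-i}Q(z)$. Since $n-m=r-1$, multilinearity gives (compare \cite{HT84})
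\begin{equation}\label{eq:gysin}
D_\lambda:=p_*(\Theta's_\lambda)=\det(\eta_{\lambda_i+1-i+j})_{1\le i,j\le m},
\end{equation}
where $\eta_l\in B$ is the degree $l$ part of $\prod_i(1+\gamma_i+e_ih)/c(W/L)$. Modulo $A_+$, the class $\eta_l$ is the degree $l$ term of the polynomial
\[ \phi(h)=(1-h)\prod_{i=1}^r(1+e_ih). \]

\begin{proposition}\label{prop:bound}
If $r\ge2$, every $R_P$ lies in the ideal generated by those for which the exponent of $\beta_1$ in $P$ is less than $s$.
\end{proposition}

\begin{proof}
Consider the $A$-submodules
\[ M=p_*\bigl(\Theta'\cdot A[b_1,\dots,b_m]\bigr),\qquad M'=M+hM+\dots+h^mM \]
of $B$. By the projection formula it suffices to prove that $BM\subset M'$. Put $\xi=D_\emptyset$. We claim that
\[ \text{(i)}\quad B\xi\subset M',\qquad\qquad\text{(ii)}\quad B=A+Ah+\dots+Ah^{m-1}+B\xi. \]
Multiplying (ii) by $M$ and applying (i) then gives the result.

For (i), note that \eqref{eq:gysin} is the Jacobi--Trudi determinant of $\lambda+(1^m)$. So Pieri's rule gives
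\[ \eta_l\,\xi=\eta_1D_{(l-1)}-D_{(l-1,1)}\qquad(l\ge2). \]
As $\eta_1\in A+Ah$, we get $h^a\eta_l\xi\in M'$ for all $a<m$ and $l\ge0$. It remains to see that these classes $h^a\eta_l$ generate $B$ over $A$. The polynomial $\phi$ has degree $r+1$, and its roots are real and nonzero. By Rolle's theorem no two consecutive coefficients of $\phi$ vanish. Hence, modulo $A_+$, the $h^a\eta_l$ with $a\le1$ give nonzero multiples of $1,h,\dots,h^{r+1}$. The $h^a\eta_{r+1}$ with $a<m$ give the remaining powers up to $h^n=h^{r+m-1}$.

For (ii), formula \eqref{eq:gysin} says that $\xi$ is the degree $m$ part of $\bigl(\sum_l(-1)^l\eta_l\bigr)^{-1}$. Modulo $A_+$, it is therefore the degree $m$ term of the series
\[ \frac1{\phi(-h)}=\frac1{1-(e_1-1)h-e_1h^2}\ \prod_{i=2}^r\frac1{1-e_ih}. \]
All the coefficients of this series are positive, because $r\ge2$. So $\xi$ is a nonzero multiple of $h^m$ modulo $A_+$, and (ii) follows.
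\end{proof}

\begin{thebibliography}{CUY24}

\bibitem[AI19]{AI19} S. Asgarli and G. Inchiostro, \emph{The Picard group of the moduli of smooth complete intersections of two quadrics}, Trans. Amer. Math. Soc. \textbf{372} (2019), 3319--3346.

\bibitem[Ben12a]{Ben12a} O. Benoist, \emph{Espaces de modules d'intersections compl\`etes lisses}, Ph.D. thesis, Universit\'e Paris Diderot, 2012.

\bibitem[Ben12b]{Ben12b} O. Benoist, \emph{Degr\'es d'homog\'en\'eit\'e de l'ensemble des intersections compl\`etes singuli\`eres}, Ann. Inst. Fourier \textbf{62} (2012), no.~3.

\bibitem[CUY24]{CUY24} A. Cela, A. Urundolil Kumaran and X. Yan, \emph{The Chow ring of the stack of plane nodal curves}, with an appendix by A. Aumonier, arXiv:2405.11943.

\bibitem[DL21]{DL21} A. Di Lorenzo, \emph{Picard group of moduli of curves of low genus in positive characteristic}, Manuscripta Math. \textbf{165} (2021), no.~3--4.

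\bibitem[DL22]{DL22} A. Di Lorenzo, \emph{Intersection theory on moduli of smooth complete intersections}, arXiv:2201.06024. All references are to the arXiv text.

\bibitem[EG98]{EG98} D. Edidin and W. Graham, \emph{Equivariant intersection theory}, Invent. Math. \textbf{131} (1998), no.~3.

\bibitem[EH16]{EH16} D. Eisenbud and J. Harris, \emph{3264 and all that}, Cambridge University Press, 2016.

\bibitem[FV18]{FV18} D. Fulghesu and A. Vistoli, \emph{The Chow ring of the stack of smooth plane cubics}, Michigan Math. J. \textbf{67} (2018), no.~1.

\bibitem[HT84]{HT84} J. Harris and L. Tu, \emph{Chern numbers of kernel and cokernel bundles}, Invent. Math. \textbf{75} (1984), 467--475.

\bibitem[JLP81]{JLP81} T. J\'ozefiak, A. Lascoux and P. Pragacz, \emph{Classes of determinantal varieties associated with symmetric and skew-symmetric matrices}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{45} (1981), 662--673.

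\bibitem[Kat73]{Kat73} N. Katz, \emph{Pinceaux de Lefschetz: th\'eor\`eme d'existence}, SGA 7 II, Expos\'e XVII, Lecture Notes in Math. 340, Springer, 1973.

\end{thebibliography}
\end{document}
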